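\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Sphere systems and the representativity of spatial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57M15}
\keywords{spatial graph, bridge number, representativity, sphere system}

\begin{abstract}
First, we show that if disjoint 2-spheres cut a closed surface $F\subset S^3$ of positive genus into planar pieces, then one of the spheres contains two loops of intersection which bound compressing disks for $F$.

Next, we apply this to parallel copies of a bridge sphere and obtain a short proof of Ozawa's inequality
\[
r(\Gamma)\le \frac{bs(\Gamma)}{2}
\]
for every non-trivial spatial graph $\Gamma$. The proof does not cancel saddle points, and it does not need to locate an essential one.
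\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a knot or a spatial graph lies on a closed surface, a 2-sphere can meet it only along the loops in which the sphere meets the surface. Hence a sphere carrying the boundaries of two disjoint compressing disks has at most half of its intersection points on one of them. The subject of this paper is a simple way to find such a sphere.

Subsection \ref{sub1} recalls Ozawa's inequality. Subsection \ref{sub2} states the fact about surfaces from which we derive it, and compares the argument with earlier ones.

\subsection{Bridge position and the representativity}\label{sub1}

All graphs and surfaces are tame. We take regular neighborhoods in the PL category and, as usual in dimension three, regard surfaces as smooth away from the vertices of the graph.

The following definitions are those of \cite{O}. Let $\Gamma\subset S^3$ be a spatial graph, that is, an embedded finite graph. Let $S$ be a 2-sphere which misses the vertices and is transverse to the edges, and let $B_+$, $B_-$ be the 3-balls bounded by $S$. We call $S$ a {\em bridge sphere} if each $\Gamma\cap B_\pm$ is a forest lying in a disk $D_\pm$ properly embedded in $B_\pm$. The {\em bridge string number} $bs(\Gamma)$ is the least value of $|\Gamma\cap S|$ for a bridge sphere $S$.

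A loop in a closed surface $F\subset S^3$ is {\em essential} if it bounds no disk in $F$. A {\em compressing disk} for $F$ is a disk $D\subset S^3$ such that $D\cap F=\partial D$ and $\partial D$ is essential. The {\em representativity} is given by
\[
r(F,\Gamma)=\min_D|\partial D\cap\Gamma|,\qquad r(\Gamma)=\max_F r(F,\Gamma),
\]
where $F$ runs over the closed surfaces of positive genus containing $\Gamma$, and $D$ over the compressing disks for $F$. The graph $\Gamma$ is {\em non-trivial} if no 2-sphere contains it.

Our aim is a simpler proof of the main theorem of \cite{O}.

\begin{theorem}[{Ozawa \cite[Theorem 1.2]{O}}]\label{main}
Every non-trivial spatial graph $\Gamma$ satisfies
\[
r(\Gamma)\le\frac{bs(\Gamma)}{2}.
\]
\end{theorem}

\subsection{Sphere systems and compressing disks}\label{sub2}

Let $\Sigma\subset S^3$ be a union of finitely many disjoint 2-spheres transverse to a closed surface $F$. The closures of the components of $F-\Sigma$ are the {\em pieces}. We call $\Sigma$ a {\em planar system} for $F$ if every piece has genus zero. The spheres are not required to be nested.

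\begin{theorem}\label{system}
Let $\Sigma$ be a planar system for a closed surface $F\subset S^3$ of positive genus. Then some sphere of $\Sigma$ contains two distinct loops of $F\cap\Sigma$ which bound compressing disks for $F$.
\end{theorem}

Ozawa's proof of Theorem \ref{main} begins by finding a level sphere which contains two essential loops of $F$. For this he isotopes $(F,\Gamma)$ into a special Morse position and cancels the inessential saddle points while retaining a bridge position \cite[Lemmas 2.1 and 2.2]{O}. He then takes a loop innermost among the essential ones, and turns its disk into a compressing disk by cut and paste.

The shortest earlier argument known to us is that of Blair and Ozawa \cite[Theorem 1.6]{BO}, who treat knots and obtain the sharper bound $r(K)\le trunk(K)/2$. They dispense with the special position but keep the same plan, stating without proof that a level with two essential loops exists. That step needs an argument of its own, such as the analysis of saddle types in \cite[Lemmas 2.2 and 2.3]{O2} or the count of cycles in the Reeb graph \cite{CEHNP}.

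Our proof omits that step. We do the cut and paste at the start, on a whole system of spheres, and allow the spheres to split. After this, any innermost sphere meeting $F$ will do, because a planar piece with only one boundary loop is a disk.

The ingredients are classical. Slicing a surface between its critical levels goes back to Alexander \cite{A} (see \cite[Theorem 1.1]{H}). The closest use of it that we know is in \cite[Appendix A]{EHLN}, where Even-Zohar, Hass, Linial and Nowik compute the trunk of a torus knot by slicing the torus with horizontal planes and isotoping disks off the planes. Unions of spheres undergoing surgery appear in Pardon's work on distortion \cite[Section 2]{P}, and tree-like families of spheres are related to the representativity by Lunel and de Mesmay \cite{LM}.

\section{Preparations}

\subsection{Planar systems from bridge spheres}

\begin{lemma}\label{exist}
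Let $S$ be a bridge sphere for $\Gamma$ with $|\Gamma\cap S|=n$. Then every closed surface $F\supset\Gamma$ has a planar system each of whose spheres meets $\Gamma$ in $n$ points.
\end{lemma}

\begin{proof}
We first recall the usual sweepout by copies of $S$, which is also the starting point of \cite[Lemma 2.1]{O}. Remove from $\Gamma\cap B_\pm$ a short end segment at each point of $\Gamma\cap S$. What remains is a forest in $\operatorname{int}D_\pm$. Since the removed segments do not separate $D_\pm$, we can enlarge this forest to a tree $T_\pm\subset\operatorname{int}D_\pm$ which avoids them. Let $N_\pm$ be a small regular neighborhood of $T_\pm$ in $S^3$. Then $F\cap N_\pm$ consists of disks, being a regular neighborhood in $F$ of the forest $F\cap T_\pm$.

The annulus $D_\pm-\operatorname{int}N_\pm$ meets $\Gamma$ in $n$ spanning arcs and cuts $B_\pm-\operatorname{int}N_\pm$ into two 3-balls. A product structure on the annulus in which these arcs are vertical extends over both balls. Thus $M=S^3-\operatorname{int}(N_+\cup N_-)$ is a product $S\times[-1,1]$ which meets $\Gamma$ in $n$ vertical arcs.

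Perturb the projection $h:M\to[-1,1]$ slightly, away from $\partial M$, so that $h|_{F\cap M}$ is a Morse function with distinct critical values. Each level of $h$ is still a sphere meeting each of the $n$ arcs once. Let $\Sigma$ consist of $\partial M$ and one level between each two consecutive critical values. A piece in $M$ contains at most one critical point, and it is orientable because $F\subset S^3$. So it is a disk, an annulus or a pair of pants. The pieces in $N_\pm$ are disks.
\end{proof}

\subsection{Removing disk pieces}

\begin{lemma}\label{surgery}
Let $\Sigma$ be a planar system for $F$. Then there is a planar system $\Sigma'$ for $F$ such that
\begin{enumerate}
\item no piece for $\Sigma'$ is a disk, and
\item for each sphere $S'$ of $\Sigma'$, the set $F\cap S'$ lies in a single sphere of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a piece $\delta$ is a disk. Take a thin product $\delta\times[-1,1]$ which meets $F$ in $\delta=\delta\times\{0\}$ and meets $\Sigma$ in the annulus $\partial\delta\times[-1,1]$. Replace this annulus by the disks $\delta\times\{\pm1\}$. This splits one sphere into two. The new disks miss $F$, so the loop $\partial\delta$ disappears and the other loops of that sphere are shared between the two new spheres. The only change in the pieces is that $\delta$ caps off a boundary loop of its neighbor, whose genus remains zero. We therefore have a planar system with one loop fewer, and we repeat until no disk piece is left.
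\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem \ref{system}]
Take $\Sigma'$ as in Lemma \ref{surgery} and discard the spheres which miss $F$. Some sphere remains, since $F$ has positive genus. Every loop of $F\cap\Sigma'$ is essential, for otherwise an innermost inessential loop would bound a disk piece.

Let $S'$ be an innermost sphere of $\Sigma'$, so that one side of $S'$ contains no other sphere. A piece adjacent to $S'$ on that side has its whole boundary in $S'$. It is planar and is not a disk, so $F\cap S'$ has at least two loops. Hence two distinct loops of $F\cap S'$ are innermost in $S'$, and the innermost disks which they bound are compressing disks for $F$. By Lemma \ref{surgery} (2), both loops lie in one sphere of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F\supset\Gamma$ be a closed surface of positive genus. By Lemma \ref{exist} and Theorem \ref{system}, $F$ has compressing disks $E_1$, $E_2$ whose boundaries are disjoint loops in a sphere meeting $\Gamma$ in $bs(\Gamma)$ points. Therefore
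\[
2r(F,\Gamma)\le|\partial E_1\cap\Gamma|+|\partial E_2\cap\Gamma|\le bs(\Gamma).
\]
Taking the maximum over $F$ completes the proof.
\end{proof}

\section{Applications to examples}

\begin{example}\label{trunk}
Let $h$ be the standard height function on $S^3$, and place a knot $K$ so that $h|_K$ is a Morse function with distinct critical values. The {\em trunk} of $K$ is the least value of $\max_t|K\cap h^{-1}(t)|$ over such positions \cite{O2}. Take a position realizing it, and a closed surface $F\supset K$ of positive genus. A small perturbation of $h$ keeps this maximum and makes $h|_F$ a Morse function with distinct critical values. As in the last paragraph of the proof of Lemma \ref{exist}, finitely many levels form a planar system for $F$. So Theorem \ref{system} also gives the inequality $r(K)\le trunk(K)/2$ of \cite{BO}.
\end{example}

\begin{example}\label{torus}
As Ozawa observed in \cite{O}, Theorem \ref{main} is sharp. Let $K$ be the $(p,q)$-torus knot on an unknotted torus $F$, where $2\le p<q$. A compressing disk for $F$ is a meridian disk of one of the two solid tori, so $r(F,K)=p$. Since $K$ is a closed $p$-braid, $bs(K)\le 2p$. Hence $r(K)=bs(K)/2=p$, which recovers Schubert's value for the bridge number of $K$ \cite{S}.
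\end{example}

\section{Related problems}

For a knot $K$ in a closed surface $F$ of positive genus, let $w(F,K)$ be the least $n$ such that $F$ has a planar system whose spheres each meet $K$ in at most $n$ points. By Theorem \ref{system} and Example \ref{trunk},
\[
2r(F,K)\le w(F,K)\le trunk(K),
\]
and both equalities hold in Example \ref{torus}.

\begin{problem}
Which knots $K$ lie in a closed surface $F$ with $w(F,K)=trunk(K)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{A} J. W. Alexander, {\em On the subdivision of 3-space by a polyhedron}, Proc. Nat. Acad. Sci. USA {\bf 10} (1924), 6--8.

\bibitem{BO} R. Blair and M. Ozawa, {\em Height, trunk and representativity of knots}, J. Math. Soc. Japan {\bf 71} (2019), 1105--1121.

\bibitem{CEHNP} K. Cole-McLaughlin, H. Edelsbrunner, J. Harer, V. Natarajan and V. Pascucci, {\em Loops in Reeb graphs of 2-manifolds}, Discrete Comput. Geom. {\bf 32} (2004), 231--244.

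\bibitem{EHLN} C. Even-Zohar, J. Hass, N. Linial and T. Nowik, {\em Universal knot diagrams}, arXiv:1804.09860.

\bibitem{H} A. Hatcher, {\em Notes on basic 3-manifold topology}, lecture notes.

\bibitem{LM} C. Lunel and A. de Mesmay, {\em A structural approach to tree decompositions of knots and spatial graphs}, arXiv:2303.07982.

\bibitem{O} M. Ozawa, {\em Bridge position and the representativity of spatial graphs}, arXiv:0909.1162.

\bibitem{O2} M. Ozawa, {\em Waist and trunk of knots}, arXiv:0905.4340.

\bibitem{P} J. Pardon, {\em On the distortion of knots on embedded surfaces}, Ann. of Math. {\bf 174} (2011), 637--646.

\bibitem{S} H. Schubert, {\em \"Uber eine numerische Knoteninvariante}, Math. Z. {\bf 61} (1954), 245--288.

\end{thebibliography}

\end{document}
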